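\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ab}{\bar{\alpha}_s}

\title{\bf Mini-jet multiplicities at next-to-leading logarithmic accuracy and double logarithms at small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We calculate, at next-to-leading logarithmic (NLL) accuracy, the distribution in the number of mini-jets which the BFKL ladder radiates into a central rapidity window. Jets are defined by a $k_T$-type algorithm with a small radius and a threshold well below the hard scales. The generating function evolves with a kernel which is quadratic in the counting variable. We find its three coefficients analytically, in QCD with quarks and running coupling and for all conformal spins, and we solve the evolution. Earlier analytic results for this distribution were limited to leading logarithms, while the Monte Carlo study of Chachamis and Sabio Vera counts iterations of the NLL kernel. We show that the mean numbers of jets and of iterations per unit rapidity differ by terms as large as the NLL correction to the intercept. We also resum the collinear double logarithms of the generating function. The Bessel function of the inclusive kernel becomes one member of a family given by a continued fraction.
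\end{abstract}

\section{Brief introduction}

When two hard probes collide at an energy much larger than their transverse scales, each power of $\ab=\alpha_sN_c/\pi$ can come with a power of the rapidity $Y$ which separates them. The Balitsky-Fadin-Kuraev-Lipatov (BFKL) approach sums the leading logarithms (LL) $(\ab Y)^m$~\cite{BFKL} and the next-to-leading ones (NLL) $\ab(\ab Y)^m$~\cite{FL,CC}. In both cases
\begin{equation}
\sigma=\int d^2\vec k_A\,d^2\vec k_B\,\phi_A(\vec k_A)\,\phi_B(\vec k_B)\,f(\vec k_A,\vec k_B,Y),\qquad f=e^{YK},
\label{sigma}
\end{equation}
where the impact factors $\phi_{A,B}$ describe the probes and $f$ is the gluon Green function.

To write the kernel $K$ we choose a scale $\mu$ much smaller than the momenta $k$ of the reggeized gluons, and we neglect powers of $\mu/k$ throughout. The coupling is the $\overline{\rm MS}$ one at $\mu$. We define
\begin{equation}
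t=\ln\frac{k^2}{\mu^2},\qquad \nu=\frac{n_f}{N_c},\qquad
\beta=\frac{\beta_0}{4N_c}=\frac{11}{12}-\frac{\nu}{6},\qquad
S=\frac{4-\pi^2}{12}+\frac{5\beta}{3}.
\end{equation}
Functions of $\gamma$ denote operators which are diagonal on $|\gamma\rangle=k^{-2}e^{\gamma t+in\varphi}$. They depend on the conformal spin only through $|n|$. Let $B$ be the convolution with $\theta(p-\mu)/(\pi p^2)$, which describes the emission of one gluon with transverse momentum $p>\mu$. Then
\begin{equation}
B|\gamma\rangle=(t+\chi)|\gamma\rangle,\qquad
B^2|\gamma\rangle=\left[(t+\chi)^2+\chi'\right]|\gamma\rangle,
\label{B}
\end{equation}
with $\chi=2\psi(1)-\psi(\gamma+\frac{|n|}{2})-\psi(1-\gamma+\frac{|n|}{2})$. An extra factor $\ln(p^2/\mu^2)$ in the convolution turns $B$ into $B^2/2$. Indeed, in the space of the coordinate $\vec x$ conjugate to $\vec k$, the two convolutions multiply by $-\ln(\mu^2x^2e^{2\gamma_E}/4)$ and by half its square.

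In this notation the NLL kernel~\cite{FL,KL} is
\begin{align}
K&=\omega_\mu+\ab B+\ab^2\left[-\frac{\beta}{2}B^2+SB-\frac{\chi''}{4}+h_n(\gamma)\right],\label{K}\\
\omega_\mu&=-\ab t+\ab^2\left[\frac{\beta}{2}t^2-St+\frac32\zeta_3\right].\label{omega}
\end{align}
Here $\omega_\mu$ is twice the gluon trajectory plus all real production with total transverse momentum below $\mu$~\cite{ASV}. The term $-\chi''/4$ is the collinear double logarithm. The remainder $h_n$ was obtained for all $n$ in~\cite{KL}. For $n=0$ it reads
\begin{equation}
h_0=\frac{\pi^3}{4\sin\pi\gamma}-\Phi(\gamma)-\frac{\pi^2\cos\pi\gamma}{4(1-2\gamma)\sin^2\pi\gamma}
\left[3+\left(1+\frac{n_f}{N_c^3}\right)\frac{2+3\gamma(1-\gamma)}{(3-2\gamma)(1+2\gamma)}\right],
\end{equation}
where $\Phi=\int_0^1dx\,(x^{\gamma-1}+x^{-\gamma})\,[\zeta_2-{\rm Li}_2(x)]/(1+x)$.

The double logarithm destabilizes the expansion and has to be resummed~\cite{Salam98}. In momentum space this produces a Bessel function~\cite{SV}, which also appears in coordinate space~\cite{Iancu}. Chachamis and Sabio Vera~\cite{CSV} included it in the event generator {\tt BFKLex}, for $\beta_0=n_f=0$. They found slower growth with energy, less diffusion and fewer mini-jets than at LL.

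Their multiplicity is the number of iterations of $K-\omega_\mu$. At LL one iteration is one jet. At NLL an iteration may contain two partons whose relative momentum has been integrated out, and these can give zero, one or two jets. Applying a jet algorithm to the generated momenta~\cite{CSV2} can merge iterations, but cannot split them.

Analytic results for the number of jets exist at LL~\cite{FSV,Webber,EW1,EW2}. Ewerz and Webber, who found the LL generating function, left the NLL calculation open~\cite{EW2}. Bartels, Sabio Vera and Schwennsen~\cite{BSS} constructed the next-to-leading vertex for one inclusive central jet in the form of phase space integrals. Recent multi-jet phenomenology with {\tt BFKLex} uses the LL ladder~\cite{Cerci}. To our knowledge the distribution in the number of jets has not been calculated at NLL. We do so here, starting in the next Section with the definition of the observable and the result for its kernel.

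\section{Counting jets with the NLL kernel}

Let the ladder extend from $y=0$ to $y=Y$. These are the reference rapidities fixed by the energy scales in the impact factors; for Mueller-Navelet jets they can be taken as the rapidities of the tagged jets. We cluster the partons with the $k_T$, Cambridge/Aachen or anti-$k_T$ algorithm of radius $R$. Let $\sigma_N$ be the cross section for exactly $N$ jets with transverse momentum above $\mu$ in the window $y_1<y<y_2$, and let
\begin{equation}
\sigma(u)=\sum_{N\ge0}u^N\sigma_N .
\end{equation}
The intervals $y_1$, $y_2-y_1$ and $Y-y_2$ all count as large logarithms, while $t$ and $R$ are held fixed.

We start from the same input as the derivation of Eq.~(\ref{K}), the multi-Regge form of the production amplitudes at NLL~\cite{FFKR,Fadin,BSS}. A final state is divided into clusters separated in rapidity by more than $\eta_0$, with $1\ll\eta_0\ll1/\ab$. Its weight is a product of squared vertices, one for each cluster, and of Regge factors $e^{2\omega(k)\Delta y}$, where $\omega$ is the gluon trajectory. At NLL at most one central cluster contains two partons. The others are single gluons.

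Since $\eta_0>R$, the algorithm acts on each cluster separately, and $u^N$ is also a product over clusters. Those in the fragmentation regions lie outside the window, so the impact factors are the usual inclusive ones. Inside the window a single gluon receives the factor $u^{\theta(p-\mu)}$. For two partons at distance $\Delta=\sqrt{\eta^2+\phi^2}$ in rapidity and azimuth the three algorithms agree, and the factor is $u^{N_{12}}$ with
\begin{equation}
N_{12}=\theta(R-\Delta)\,\theta(|\vec p_1+\vec p_2|-\mu)+\theta(\Delta-R)\,N_{\rm sep},
\end{equation}
where $N_{\rm sep}=\theta(p_1-\mu)+\theta(p_2-\mu)$.

We now let the single gluons approach each other freely, so that their rapidity integrals exponentiate. This adds pairs with $|\eta|<\eta_0$, weighted by the rapidity-ordered product $\rho_2^{\rm MRK}$ of two Born vertices and by $u^{N_{\rm sep}}$. We subtract them from the two-parton cluster. A pair located at an edge of the window has weight ${\cal O}(\ab^2)$ and no free rapidity integration, so its treatment only matters beyond NLL. Therefore $\sigma(u)$ is given by Eq.~(\ref{sigma}) with $f$ replaced by
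\begin{align}
f_u&=e^{(Y-y_2)K}\,e^{(y_2-y_1)K(u)}\,e^{y_1K},\label{fu}\\
K(u)&=2\omega+\rho_1\,u^{\theta(p-\mu)}+\int d\Pi_2\left[\rho_2\,u^{N_{12}}-\rho_2^{\rm MRK}\,u^{N_{\rm sep}}\right].\label{Kudef}
\end{align}
Here $\rho_1$ is the squared one-gluon vertex through one loop, $\rho_2$ is the squared tree vertex for $gg$ and $q\bar q$, and $d\Pi_2$ is their relative phase space. The integral converges at large $|\eta|$, so we have removed the cut $\eta_0$. At $u=1$ this is the standard construction of $K$, see Eqs.~(23) and~(24) of~\cite{BSS}.

Eq.~(\ref{Kudef}) is a polynomial, $K(u)=K_0+uK_1+u^2K_2$. Our main result is that, with $\ell=\ln(1/R)$ and up to terms of order $\ab^2R^2$,
\begin{align}
K_0&=-\ab t+\ab^2\left[\frac{\beta}{2}t^2-St+\frac32\zeta_3+v\right],\label{K0}\\
K_1&=\ab B+\ab^2\left[-\frac{\ell+\beta}{2}B^2+\left(2\beta\ell+2S-\frac{\nu}{12}\right)B-\frac{\chi''}{4}+r_n+c\right],\label{K1}\\
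K_2&=\ab^2\left[\frac{\ell}{2}B^2-\left(2\beta\ell+S-\frac{\nu}{12}\right)B+h_n-r_n-v-c\right].\label{K2}
\end{align}
The functions $r_n$ vanish for $|n|>2$, and
\begin{equation}
r_0=\frac{\beta\pi^2}{\sin^2\pi\gamma},\qquad
r_1=-\frac{1-\nu}{12}\,\frac{\pi^2(\gamma-\frac12)^2}{\cos^2\pi\gamma},\qquad
r_2=-\frac{1-\nu}{12}\,\frac{\pi^2\gamma(1-\gamma)}{\sin^2\pi\gamma}.
\label{rn}
\end{equation}
The two constants are
\begin{align}
v={}&\left(\frac{\pi^2}{3}-\frac{131}{36}+\frac{11}{3}\ln2\right)\ell-\frac{805}{108}+\frac{11\pi^2}{36}+\zeta_3+\frac{35}{9}\ln2+\frac{11}{3}\ln^22\nonumber\\
&+\nu\left[\left(\frac{23}{36}-\frac23\ln2\right)\ell+\frac{157}{108}-\frac{\pi^2}{18}-\frac89\ln2-\frac23\ln^22\right],\label{v}\\
c={}&-\left(\frac16+\frac{22}{3}\ln2\right)\ell+\frac19+\frac{11\pi^2}{36}+2\zeta_3-\frac{70}{9}\ln2-\frac{22}{3}\ln^22\nonumber\\
&+\nu\left[\left(\frac16+\frac43\ln2\right)\ell-\frac19-\frac{\pi^2}{18}+\frac{16}{9}\ln2+\frac43\ln^22\right].\label{c}
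\end{align}
We derive these expressions next.

\section{The zero-, one- and two-jet kernels}

A direct calculation of $K_2$ would require integrating the full vertex $\rho_2$ with cuts. This can be avoided. In $K_0$ and $K_1$ the second parton is always soft or collinear, where $\rho_2$ factorizes. The identity
\begin{equation}
K_0+K_1+K_2=K
\label{sumK}
\end{equation}
then gives $K_2$. We work in $4+2\epsilon$ dimensions.

\subsection*{No jet}

Without a jet the total transverse momentum of a cluster is at most $2\mu\ll k$. Its recoil can be neglected, so $K_0$ is diagonal in $\vec k$. The particles far from the cluster act on it as two light-like sources. Both are in the adjoint representation, because a reggeized gluon is exchanged. The real emission is thus the same as the soft radiation in $gg\to H$.

For that process the jet-vetoed cross section contains the factor $\exp[-F_{gg}\ln(m_H^2/\mu^2)]$, where the logarithm is the available rapidity range. At two loops~\cite{BSZ,BNR}
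\begin{equation}
F_{gg}=\frac{\ab^2}{16}\left[\frac{808}{27}-28\zeta_3-\frac{112}{27}\nu-\frac{32f(R)}{N_c}\right].
\end{equation}
The first three terms correspond to a veto on $|\vec p_1+\vec p_2|$. They are already in $\omega_\mu$: they arise as the finite part when Eq.~(7) of~\cite{FL} is integrated over $p<\mu$. The function $f(R)$ is the change when the veto is applied to jets. Hence $K_0=\omega_\mu+\ab^2v$ with $v=2f(R)/N_c$. The small-$R$ expansion of $f(R)$ in~\cite{BNR}, also listed in~\cite{CENS}, gives Eq.~(\ref{v}).

\subsection*{One jet}

Let $\vec p=\vec k-\vec k'$, $t_p=\ln(p^2/\mu^2)$ and $L=\ln(k^2/k'^2)$. There are three relative corrections to the Born kernel $\ab\theta(p-\mu)/(\pi p^2)$.

The first is the known one-loop correction to the squared vertex~\cite{vertex,Fadin}. With Regge factors written in terms of rapidity differences it is
\begin{equation}
\delta_{\rm virt}=\frac{\ab}{2}\left[-e^{\epsilon t_p}\left(\frac{1}{\epsilon^2}-\frac{\pi^2}{2}\right)+\frac{2\beta}{\epsilon}-\frac{L^2}{2}+\frac{p^2X}{2}\right]+{\cal O}(\epsilon),
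\end{equation}
where, with $M=p^2(k^2+k'^2+4\vec k\cdot\vec k')/(k^2-k'^2)^2$,
\begin{equation}
X=\frac{3L}{k^2-k'^2}+(1-\nu)\left[\frac{L\,(1-M/3)}{k^2-k'^2}+\frac{(k^2+k'^2)M-(\vec k+\vec k')^2}{6k^2k'^2}\right].
\end{equation}

The second comes from two partons inside the jet. For small $R$ it follows from the gluon splitting function, with $\bar x=1-x$:
\begin{align}
\delta_{\rm in}&=\frac{\ab}{2}(1-\zeta_2\epsilon^2)\frac{e^{\epsilon t_p}R^{2\epsilon}}{\epsilon}\int_0^1dx\,(x\bar x)^{2\epsilon}
\left[\frac{(1-x\bar x)^2}{x\bar x}+\frac{\nu}{2}\left(1-\frac{2x\bar x}{1+\epsilon}\right)\right]\nonumber\\
&=\frac{\ab}{2}(1-\zeta_2\epsilon^2)\,e^{\epsilon t_p}R^{2\epsilon}
\left[\frac{1}{\epsilon^2}-\frac{2\beta}{\epsilon}+\frac{67}{9}-\frac{2\pi^2}{3}-\frac{23\nu}{18}\right].
\label{in}
\end{align}

The third comes from a parton with $q<\mu$ outside the jet. We first treat it as much softer than the jet, as is usual for exclusive jet cross sections~\cite{LP}, and correct for this below. The two sources and the jet are three adjoint charges with ${\bf T}_i\cdot{\bf T}_j=-N_c/2$. Their three dipoles add up to
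\begin{equation}
\ab\,\frac{dq^2}{q^2}\,d\eta\,\frac{d\phi}{2\pi}\left[1+\frac{\cos\phi}{2D}\right],\qquad D=\cosh\eta-\cos\phi .
\end{equation}
The unit term cancels against $\rho_2^{\rm MRK}$, except on a disc of area ${\cal O}(R^2)$.

In $4+2\epsilon$ dimensions the $q$ integral gives $(1-\zeta_2\epsilon^2)/\epsilon$, and the average over $0<\phi<\pi$ has a normalized weight proportional to $\sin^{2\epsilon}\phi$. We have $\int d\eta\,\cos\phi/(2D)=(\pi-\phi)\cot\phi$. Integrating by parts, the average of this function is $1/(2\epsilon)$. From it we remove the disc $\Delta<R$, where the integrand is $1/\Delta^2$ and which gives $R^{2\epsilon}/(2\epsilon)$. Thus
\begin{equation}
\delta_{\rm out}=\frac{\ab}{2}(1-\zeta_2\epsilon^2)\,\frac{1-R^{2\epsilon}}{\epsilon^2}.
\end{equation}
All the poles cancel in the sum, which is
\begin{equation}
\delta_{\rm virt}+\delta_{\rm in}+\delta_{\rm out}
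=\ab\left[-(\ell+\beta)t_p+2\beta\ell+2S-\frac{\nu}{12}-\frac{L^2}{4}+\frac{p^2X}{4}\right].
\label{hard}
\end{equation}

When this multiplies the Born kernel, $t_p$, $1$ and $L^2$ become $B^2/2$, $B$ and $\chi''$. For the last term let $s=L/2$ and let $\vartheta$ be the angle between $\vec k$ and $\vec k'$. Then
\[
M=1+\frac{\cosh s\cos\vartheta-\cos2\vartheta}{\sinh^2s},
\]
and $X$ has only three harmonics:
\begin{equation}
kk'X=\frac{4\beta s}{\sinh s}+\frac{1-\nu}{6}\left[-\cos\vartheta\;\partial_s^2(s\coth s)+\cos2\vartheta\;(\partial_s^2-1)\frac{s}{\sinh s}\right].
\end{equation}
The eigenvalue of $X/(4\pi)$ is $\frac14\int dL\,e^{(1/2-\gamma)L}\int\frac{d\vartheta}{2\pi}\,kk'X\cos n\vartheta$. The two integrals needed are
\[
\int dL\,e^{(1/2-\gamma)L}\frac{s}{\sinh s}=\frac{\pi^2}{\sin^2\pi\gamma},\qquad
\int dL\,e^{(1/2-\gamma)L}\,\partial_s^2(s\coth s)=\frac{4\pi^2(\gamma-\frac12)^2}{\cos^2\pi\gamma},
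\]
and they give Eq.~(\ref{rn}). This accounts for all of Eq.~(\ref{K1}) except $c$.

\subsection*{One jet close to the threshold}

The approximation $q\ll p$ in $\delta_{\rm out}$ fails when $p\sim\mu$. There both partons are soft compared with $k$, so the correction is diagonal in $\vec k$ and is fixed by the double-soft current~\cite{CG}. Let $\rho=\ln(p/q)$, $z=\cosh\rho$ and $Z=\cosh\eta+z$. For two adjoint light-like sources the correlated part of the squared current is
\begin{gather}
\ab^2\,\frac{dp^2}{p^2}\frac{dq^2}{q^2}\,d\eta\,\frac{d\phi}{2\pi}\,w\qquad(p>q),\nonumber\\
w=\frac{\cos\phi}{2D}-\frac{1+\cosh\eta\cos\phi}{4DZ}+\frac{\nu}{8DZ}+\frac{(1-\nu)\sinh^2\eta}{8D^2Z^2}.
\label{w}
\end{gather}
The first term is the one included in $\delta_{\rm out}$. Let $W(\rho)$ be the integral of the other three over $\Delta>R$, with measure $d\eta\,d\phi/2\pi$. It decreases exponentially with $\rho$, so we can stay in four dimensions. Integrating over $q<\mu<p$ gives
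\begin{equation}
c=4\int_0^\infty d\rho\,\rho\,W(\rho).
\label{cint}
\end{equation}

To find $W$ we split the region $\Delta>R$ in two. For $|\eta|>R$ the azimuthal averages of $1/D$ and $1/D^2$ are $1/|\sinh\eta|$ and $\cosh\eta/|\sinh\eta|^3$. As $R\to0$, the rest of the region adds $\ln2$ for an integrand $1/\Delta^2$, and $\frac12\ln2-\frac14$ for $\eta^2/\Delta^4$. No term linear in $R$ survives in the total, since $w$ is even in $\eta$ and $\phi$. The integrals of $1/(DZ)$ and $\sinh^2\eta/(DZ)^2$ are then
\begin{equation}
I_1=\frac{2\ell+4\ln2}{1+z}-2\Lambda,\qquad
I_2=\frac{2\ell+4\ln2-1}{(1+z)^2}-2\,\partial_z(z\Lambda),\qquad
\Lambda=\frac{\ln\frac{1+z}{2}}{z^2-1}.
\end{equation}
The azimuthal average of $(1+\cosh\eta\cos\phi)/D$ is $2/|\sinh\eta|-e^{-|\eta|}$. We therefore obtain
\begin{equation}
W=\frac{\nu-4}{8}I_1+\frac{1-\nu}{8}I_2+\frac{I_3}{2},\qquad
I_3=\int_0^\infty\frac{e^{-\eta}\,d\eta}{Z}=2\ln(1+e^{-\rho})-\frac{2\rho}{e^{2\rho}-1}.
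\end{equation}
The remaining integrals are elementary in the variable $e^{-\rho}$, after integration by parts for those containing $\Lambda$:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c}
G&\int_0^\infty G\,d\rho&\int_0^\infty \rho\,G\,d\rho\\ \hline
(1+z)^{-1}&1&2\ln2\\
(1+z)^{-2}&\frac13&\frac23\ln2-\frac16\\
\Lambda&2\ln2-1&\frac{\pi^2}{12}-2\ln2+2\ln^22\\
\partial_z(z\Lambda)&\frac23\ln2-\frac49&\frac{\pi^2-1}{36}-\frac89\ln2+\frac23\ln^22\\
I_3&\frac{\pi^2}{12}&\zeta_3
\end{array}
\]
Inserting the last column in Eq.~(\ref{cint}) gives Eq.~(\ref{c}). This completes $K_1$, and Eq.~(\ref{K2}) follows from Eq.~(\ref{sumK}).

\subsection*{Checks}

Since $K_2$ was found by subtraction, any direct calculation of it is a test. For $\mu\ll p\ll k$, Eq.~(\ref{w}) gives the two-jet kernel as $\ab^2[\ell\,t_p+2\int_0^\infty W d\rho]/(\pi p^2)$. The middle column of the table yields
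\begin{equation}
2\int_0^\infty W\,d\rho=-\left(\frac{11}{6}-\frac{\nu}{3}\right)\ell-\frac{67}{36}+\frac{\pi^2}{12}+\frac{13\nu}{36}
=-\left(2\beta\ell+S-\frac{\nu}{12}\right).
\end{equation}
This reproduces the coefficients of $B^2$ and $B$ in Eq.~(\ref{K2}).

Next, for $n_f=0$ the double pole of $h_0-r_0$ at $\gamma=0$ has the coefficient $-11/6$. This equals $\int_0^1dx\,(x\bar x-2)$, the integral of the regular part of the real splitting function. The virtual part of the splitting function produces no second jet and correctly stays in $K_1$.

Finally, the mean number of jets involves the constants only through $d=-2v-c$. All the terms with $\ln2$ in Eqs.~(\ref{v}) and~(\ref{c}), which come from independent calculations, cancel in this combination:
\begin{equation}
d=\left(\frac{67}{9}-\frac{2\pi^2}{3}-\frac{13\nu}{9}\right)\ell+\frac{799-151\nu}{54}-\beta\pi^2-4\zeta_3 .
\end{equation}
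The coefficient of $\ell$ must follow from the fragmentation of a gluon into narrow jets~\cite{DDSS}. A gluon with $p=\mu/x_0$ changes the mean number of jets by $\ab\ell\int_{x_0}^{1-x_0}P\,dx$, where $P$ is the square bracket in the first line of Eq.~(\ref{in}) at $\epsilon=0$. Subtracting the limit $t_p-2\beta$ of this integral and integrating with $2\,dx_0/x_0$ over $(0,1)$ indeed gives $67/9-2\pi^2/3-13\nu/9$.

With the kernel established, we turn to the evolution.

\section{Solution for the gluon Green function}

Let $u_y=u$ inside the window and $u_y=1$ outside. The LL part of the kernel is $\ab[(u_y-1)t+u_y\chi]$. Because $t|\gamma\rangle=\partial_\gamma|\gamma\rangle$, it transports $|\gamma\rangle$ along
\begin{equation}
\gamma_y=\gamma+\ab\int_0^y dy'\,(u_{y'}-1)
\end{equation}
and multiplies it by $\exp[\ab\int dy\,u_y\chi(\gamma_y)]$.

At NLL we insert the ${\cal O}(\ab^2)$ part of $K(u_y)$ once, at any $y$. Each power of $t$ in the insertion differentiates the subsequent LL evolution with respect to $\gamma_y$. The first two logarithmic derivatives of that evolution are
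\begin{equation}
\tau=t_A+\ab\int_y^Ydy'\,u_{y'}\,\chi'(\gamma_{y'}),\qquad
\tau'=\ab\int_y^Ydy'\,u_{y'}\,\chi''(\gamma_{y'}).
\end{equation}
Define $Q(y)$ as the coefficient of $\ab^2$ in $K_0+u_yK_1+u_y^2K_2$, evaluated at $\gamma_y$ with the replacements
\begin{equation}
t\to\tau,\qquad t^2\to\tau^2+\tau',\qquad B\to\tau+\chi,\qquad B^2\to(\tau+\chi)^2+\chi'+\tau' .
\label{rules}
\end{equation}
Expanding $\delta^{(2)}(\vec k-\vec k_B)$ in the states $|\gamma\rangle$, we find
\begin{align}
f_u={}&\frac{1}{\pi k_A^2}\sum_{n=-\infty}^{\infty}e^{in(\varphi_A-\varphi_B)}\int\frac{d\gamma}{2\pi i}\,
\exp\left[\gamma_Yt_A-\gamma t_B+\ab\int_0^Ydy\,u_y\chi(\gamma_y)\right]\nonumber\\
&\times\left[1+\ab^2\int_0^Ydy\,Q(y)\right].
\label{solution}
\end{align}
The contour is chosen with $0<{\rm Re}\,\gamma_y<1$ for all $y$. This is possible when $\ab|1-u|(y_2-y_1)<1$. Otherwise the formula is to be read order by order in $\ab$.

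The first line is the LL solution, which was studied in~\cite{EW1,EW2}. The second line is the NLL correction. After convolution with the inclusive next-to-leading impact factors, derivatives at $u=0$ give all the jet rates and derivatives at $u=1$ give all the factorial moments. Each conformal spin gives the corresponding azimuthal harmonic at fixed multiplicity. The value at $u=0$ is the cross section for an empty window. It involves only $K$ and $K_0$, so with $v=2f(R)/N_c$ it needs no expansion in $R$.

The function $Q$ inherits the cubic poles of $\chi''$. We resum them in the following Section.

\section{Resummation of the double logarithms at fixed multiplicity}

Consider $t_A-t_B\gg1$. We keep the terms in which every $\ab$ comes with two large variables, which may be rapidities or transverse logarithms. At this accuracy we take as input the known description of the final state by coherent branching, in the form given in~\cite{LDC} (see also~\cite{Salam99}). It has two rules.

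First, the gluons which raise the transverse momentum of the ladder form a chain $(y_i,t_i)$, with weight $\ab\,dy_i\,dt_i$ each. They are ordered in transverse and in light-cone momentum, so that
\[
0<t_i-t_{i-1}<2(y_i-y_{i-1}).
\]
Second, all other gluons are emitted independently with density $\ab\,dy\,dt$ below the line
\[
t(y)=\max\{t_{i-1},\;t_i-2(y_i-y)\},\qquad y_{i-1}<y<y_i ,
\]
and they leave the inclusive cross section unchanged. At this accuracy every gluon with $t>0$ is a separate jet.

Set $g=u\ab$ and $\xi=(u-1)\ab$. In the generating function a gluon of the chain has weight $g$, and the others sum to $\exp[\xi\int t(y)\,dy]$. The line $t(y)$ alternates between flat segments and segments of slope 2, each of the latter ending on a gluon of the chain. Let $F(y,t)$ and $H(y,t)$ be the weights for being on a flat and on a rising segment. If a rise starts at $y_s$, then $dy_i\,dt_i=2\,dy_s\,dy_i$. Hence
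\begin{equation}
\partial_yF=\xi tF+gH,\qquad \partial_yH=\xi tH-2\partial_tH+2F .
\end{equation}
For $(F,H)=e^{\gamma_yt}(\tilde F,\tilde H)$ this becomes
\begin{equation}
\partial_y\tilde F=g\tilde H,\qquad\partial_y\tilde H=2\tilde F-2\gamma_y\tilde H .
\label{system}
\end{equation}

We look for a solution with $\tilde H=m(\gamma_y)\tilde F$, for which $F$ evolves with the local kernel $\xi t+g\,m(\gamma)$. This requires
\begin{equation}
\gamma m+\frac g2m^2+\frac{\xi}{2}m'=1 .
\label{riccati}
\end{equation}
For $u=1$ the derivative drops out and we recover the quadratic equation of~\cite{SV}. For any $u$ there is a unique formal series $m=\sum_jm_j\gamma^{-2j-1}$, given by
\begin{equation}
m_0=1,\qquad m_{j+1}=\frac{\xi}{2}(2j+1)\,m_j-\frac g2\sum_{i=0}^jm_i\,m_{j-i}.
\label{rec}
\end{equation}
Substituting $1/m=\gamma+\frac12(g-\xi)\hat m$ in Eq.~(\ref{riccati}) gives the same equation for $\hat m$, with $g\to g-\xi$. Iterating, we get
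\begin{equation}
m=\cfrac{1}{\gamma+\cfrac{\ab/2}{\gamma+\cfrac{(2-u)\ab/2}{\gamma+\cfrac{(3-2u)\ab/2}{\gamma+\cdots}}}}\;,
\end{equation}
which is the classical continued fraction for a ratio of parabolic cylinder functions.

Since $\gamma^{-2j-1}$ is the transform of $L^{2j}/(2j)!$, in momentum space the Born emission kernel is multiplied by
\begin{equation}
{\cal J}_u(L;\ab)=\sum_{j\ge0}\frac{m_jL^{2j}}{(2j)!}=1-\frac{\ab L^2}{4}+\frac{(3-u)\,\ab^2L^4}{96}+\dots
\label{Ju}
\end{equation}
By induction Eq.~(\ref{rec}) gives $|m_j|\le(|\xi|+|g|/2)^j\,j!$, so this series converges for all $L$. At $u=1$ and $u=0$ the recursion is solved by $(-\ab/2)^j$ times the Catalan numbers and times $(2j-1)!!$, respectively. Thus
\begin{equation}
{\cal J}_1=\sqrt{\frac{2}{\ab L^2}}\;J_1\!\left(\sqrt{2\ab L^2}\right),\qquad
{\cal J}_0=e^{-\ab L^2/4}.
\end{equation}
The first is the Bessel function used in~\cite{CSV}. The second is the exponentiated double logarithm of the one-gluon vertex, familiar from planar ${\cal N}=4$ amplitudes~\cite{BLS}.

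The ${\cal O}(\ab)$ term of Eq.~(\ref{Ju}) does not depend on $u$. Coherent branching therefore predicts the cubic pole $-\ab^2/(2\gamma^3)$ in $K_1$ and none in $K_2$. This agrees with Eqs.~(\ref{K1}) and~(\ref{K2}), which were derived without it.

We must still treat the second solution of Eq.~(\ref{system}), which is excited at the edges of the window. Let $\bar m$ be the series solving Eq.~(\ref{riccati}) with $\xi\to-\xi$ at fixed $g$. Then
\[
\partial_y(2\tilde F+g\bar m\tilde H)=g\bar m\,(2\tilde F+g\bar m\tilde H).
\]
The second solution is the one on which this combination vanishes. Over an interval of length $\Delta y$ it acquires a factor $e^{-2\gamma\Delta y}$. Closing the $\gamma$ contour to the right, order by order in $\ab$, shows that it does not contribute when $2\Delta y>t_A-t_B$. We assume this for each of the three intervals; a local double-logarithmic kernel needs the same type of condition in the inclusive case~\cite{Iancu}. At an edge where the counting variable changes from $u'$ to $u$, the projection on the first solution gives the factor
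\begin{equation}
E=\frac{2+u\ab\,\bar m^{(u)}m^{(u')}}{2+u\ab\,\bar m^{(u)}m^{(u)}}=1+{\cal O}(\ab^3/\gamma^6),
\label{edge}
\end{equation}
evaluated at the local value of $\gamma_y$. The region $t_B-t_A\gg1$ follows by exchanging the two ends.

To combine this with the NLL result we add only the terms of third and higher order:
\begin{equation}
K^{\rm res}(u)=K(u)+\frac{u}{\pi p^2}\left[(\ab+a\ab^2)\,e^{b\ab|L|}\,{\cal J}_u(L;\ab+a\ab^2)\right]_{{\cal O}(\ab^3)\ \rm and\ higher}.
\label{Kres}
\end{equation}
Together with Eq.~(\ref{edge}), this kernel has NLL and double-logarithmic accuracy for any constants $a$ and $b$. With the values of~\cite{SV} it reduces at $u=1$ to the kernel of~\cite{CSV}. These constants only model the subleading collinear towers, which we have not derived for $u\ne1$.

We can now compare our multiplicity with that of~\cite{CSV}.

\section{The diffusion picture and the number of mini-jets}

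For an operator ${\cal O}$ let $\langle{\cal O}\rangle_y=[e^{(Y-y)K}{\cal O}\,e^{yK}]/f$, with numerator and denominator averaged over the azimuth. Suppose first that $K$ is scale invariant with eigenvalue $\Omega(\gamma)$. This covers both the LL kernel and the resummed kernel of~\cite{CSV}. The rules of Eq.~(\ref{rules}) then hold with $\tau=t_A+(Y-y)\Omega'$ and $\tau'=(Y-y)\Omega''$.

Denote by a bar the average over $\gamma$ with weight $e^{\gamma(t_A-t_B)+Y\Omega}$, and set $U=t_A-t_B+Y\Omega'$. Integration by parts gives $\overline U=0$ and $\overline{U^2}=-Y\,\overline{\Omega''}$. It follows that
\begin{equation}
\langle t\rangle_y=\frac{y\,t_A+(Y-y)\,t_B}{Y},\qquad
\Sigma_y^2\equiv\langle t^2\rangle_y-\langle t\rangle_y^2=\frac{y(Y-y)}{Y}\,\overline{\Omega''}.
\label{cigar}
\end{equation}
The diffusion cigar~\cite{BL} thus has an exactly straight axis and an elliptic profile. A scale-invariant resummation can only change its overall width.

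Counting iterations, with the infrared regulator identified with $\mu$, amounts to using $K^{\rm it}(u)=\omega_\mu+u(K-\omega_\mu)$. For $\beta_0=0$, Eq.~(\ref{cigar}) and $\langle K\rangle_y=\partial_Y\ln f$ give the mean number of iterations in the whole ladder:
\begin{equation}
N_{\rm it}=Y\left[\partial_Y\ln f+\ab(1+S\ab)\ln\frac{k_Ak_B}{\mu^2}-\frac32\zeta_3\ab^2\right].
\end{equation}
The Bessel resummation enters only through the first term. Its effects on the growth with energy and on the mean number of iterations, both seen in~\cite{CSV}, are therefore one and the same.

For jets, Eqs.~(\ref{K0}) and~(\ref{sumK}) give
\begin{equation}
K(u)-K^{\rm it}(u)=(u-1)\left(uK_2-\ab^2v\right).
\label{diff}
\end{equation}
This is an NLL effect. It depends on $R$, $t$ and $\gamma$ and is quadratic in $u$, so no choice of the regulator can absorb it. The mean number of jets per unit rapidity is $dN/dy=\langle V\rangle_y$, where
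\begin{equation}
V=K_1+2K_2=\ab B+\ab^2\left[\frac{\ell-\beta}{2}B^2-\left(2\beta\ell-\frac{\nu}{12}\right)B-\frac{\chi''}{4}+2h_n-r_n+d\right].
\end{equation}
The second factorial moment receives the short-range term $2\int_{y_1}^{y_2}dy\,\langle K_2\rangle_y$, which is absent when iterations are counted.

To see the size of Eq.~(\ref{diff}) we evaluate it for $n_f=0$, with the physical $\beta_0$, and $k_A=k_B=k$. Since it is already of order $\ab^2$, LL averages suffice. We take $\ab Y$ large, so that $\gamma=1/2$ dominates, and $t\gg\Sigma_y$, so that the ladder stays above the threshold. With $h_0(\frac12)\simeq-10.655$ and $t_*=t+4\ln2$ we find
\begin{equation}
\frac{dN}{dy}-\frac{dN_{\rm it}}{dy}\simeq\ab^2\left[\frac{\ell}{2}\left(t_*^2+\Sigma_y^2\right)-\left(\frac{11}{6}\ell+1.04\right)t_*+0.86\,\ell-18.76\right].
\end{equation}
The constant alone is as large as the NLL correction to the intercept, which is $-17.9\,\ab^2$~\cite{FL}. It lowers the number of jets below the number of iterations. The first term has the opposite sign. It describes radiation from the mini-jets themselves, and it dominates for low enough thresholds. For $R=0.4$, leaving aside the positive diffusion term, the sign changes at $k/\mu\simeq35$. Whether iterations overestimate or underestimate the number of jets therefore depends on the jet definition.

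\section{Summary \& Outlook}

We have extended the generating function of BFKL mini-jet multiplicities from LL to NLL accuracy, with an infrared safe jet definition. Its kernel is given in Eqs.~(\ref{K0})--(\ref{K2}) and the solution in Eq.~(\ref{solution}). They include quarks, the running of the coupling and all conformal spins, and they require only the inclusive impact factors. Using coherent branching we have also resummed the collinear double logarithms for any value of the counting variable. The kernel of~\cite{CSV} is the case $u=1$ of Eq.~(\ref{Kres}), and Eq.~(\ref{diff}) is the NLL term which converts its iterations into jets.

Our formulas neglect terms of order $R^2$ and powers of $\mu/k$, and they apply to a window away from the fragmentation regions. Non-global logarithms at the edges of the window start beyond NLL in rapidity and are not included. We make no claim of positivity for the truncated kernels, a property which already fails in the inclusive case~\cite{Prygarin}. The NLL coefficients are large, as they are for the intercept. A comparison with LHC data will therefore also need the single collinear logarithms of $K_2$ to be resummed and the power corrections at realistic thresholds to be estimated.

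\end{document}
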